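\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage{paralist}
\usepackage[colorlinks,citecolor=magenta,urlcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fcts}[thm]{Facts}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Defn[1]{\textbf{\color{blue}#1}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Lk}{lk}

\title[Propagation through links]{Higher chordality: propagation through links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the propagation theorem for higher chordality, due to
Adiprasito, Nevo and Samper. The proof is an induction on the number of
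vertices, its only tool is the exact homology sequence of a pair, and it works
over every ring of coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Chordality of a graph is a condition on one-dimensional cycles: none of length
at least $4$ may be induced. Nevertheless, it controls cycles of all dimensions,
since the clique complex of a chordal graph has no homology in positive degrees.
This is the topological content of Fr\"oberg's theorem on edge ideals with a
linear resolution \cite{Froberg}.

Adiprasito, Nevo and Samper \cite{ANS} found the corresponding phenomenon for
simplicial complexes. They call a complex \emph{decomposition $\ell$-chordal} if
each of its $\ell$-cycles $z$ is a sum of complete $\ell$-cycles (multiples of
boundaries of $(\ell+1)$-simplices) that lie in the complex and use only
vertices of $z$. Their main result is the following
\cite[Theorem 1.2]{ANS}.

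\begin{thm}[Propagation of chordality]\label{thm:main}
Fix $k\ge 0$ and any ring of coefficients. Suppose that a simplicial complex
$\Delta$
\begin{compactenum}[\rm (1)]
\item is decomposition $\ell$-chordal for $k\le \ell\le 2k-1$, and
\item has no missing face of dimension greater than $k$.
\end{compactenum}
Then $\Delta$ is $k$-Leray, and it is decomposition $\ell$-chordal for every
$\ell\ge k$.
\end{thm}

We know of three earlier proofs. The first one in \cite{ANS} modifies a given
cycle step by step, with nested inductions on its dimension, on its number of
vertices, and on a lexicographic count of the missing faces it supports. The
second one in \cite{ANS} passes through Hochster's formula to the inequality
$t_a\le t_{a-1}+t_1$ of Herzog and Srinivasan \cite[Corollary 4]{HS} for the
maximal shifts of a monomial ideal. That inequality rests on multigraded minimal
free resolutions and their duals; see \cite{ABHMW} for its extension to full
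subadditivity.

The third proof is the most elementary of the three. It covers $\Delta$ by the
deletions $\Delta-v$, where $v$ runs through a nonface, and bounds the homology
of the union by that of the intersections. Yazdan Pour
\cite[Section 2]{YP} does this with iterated Mayer--Vietoris sequences, and
Torrente and Varbaro \cite[Theorem 6.2]{TV} with the Mayer--Vietoris spectral
sequence; Abedelfatah \cite[Section 3]{Abed} gives a compact version. The
outcome is a vanishing theorem for Betti numbers, known earlier for edge ideals
\cite{FG}. A further induction then gives propagation, as in
\cite[Proposition 3.1]{YP}.

The proof below needs no modification of cycles, no free resolution and no
cover. We strengthen the conclusion so that it includes the links of $\Delta$,
and induct on the number of vertices. The induction hypothesis then makes the
homology of every link, in degrees $\ge k$, a shifted copy of the homology of
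$\Delta$. If $\tau\cup\{w\}$ is a missing face, the link of $\tau$ does not
change when $w$ is deleted, and so for $j\ge 2k$
\[
\rH_j(\Delta)\ \cong\ \rH_{j-|\tau|}(\Lk_\tau\Delta)\ =\
\rH_{j-|\tau|}\bigl(\Lk_\tau(\Delta-w)\bigr)\ =\ 0 .
\]

The ingredients have precedents. The idea of passing to the link of a missing
face minus one vertex comes from the first proof in \cite{ANS}. The strengthened
conclusion is modelled on Kalai and Meshulam's description of Leray complexes by
their links \cite{KM}. The exact sequence for the link and the deletion of a
vertex is a standard tool in this area, see e.g.\ \cite{FG,HL} and, in algebraic
form, \cite{DHS}. Our contribution is to combine these ideas in one induction;
no result of these papers is assumed.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:cycles}
translates chordality into homology. Section~\ref{sec:links} recalls the exact
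sequence. Section~\ref{sec:propagation} contains the proof of
Theorem~\ref{thm:main}, followed by its algebraic form and its tightness.

\section{Basic notation}\label{sec:notation}

A \Defn{simplicial complex} $\Delta$ is a finite family of finite sets, its
faces, that is closed under taking subsets. Its vertex set $V$ is the union of
its faces, and $\dim\sigma=|\sigma|-1$. The \Defn{induced subcomplex}
$\Delta_{|W}$ consists of the faces contained in $W$, and the \Defn{deletion}
$\Delta-v$ of the faces that avoid $v$. The \Defn{link} of an arbitrary set
$\tau$ is
\[
\Lk_\tau\Delta\ :=\ \{\sigma\setminus\tau\ :\ \tau\subseteq\sigma\in\Delta\}.
\]
Thus $\Lk_\emptyset\Delta=\Delta$, and for $v\notin\tau$
\begin{equation}\label{eq:rules}
\Lk_v(\Lk_\tau\Delta)=\Lk_{\tau\cup\{v\}}\Delta
\qquad\text{and}\qquad
(\Lk_\tau\Delta)-v=\Lk_\tau(\Delta-v).
\end{equation}
The link of a nonface is the void complex, which has no faces at all. Complexes
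named $\Delta$ are assumed not to be void.

A \Defn{missing face} of $\Delta$ is an inclusion-minimal subset of $V$ that is
not a face. The missing faces of $\Delta_{|W}$ are those of $\Delta$ that lie in
$W$. If $\Delta$ has no missing face, it is the \Defn{simplex} $2^V$; we allow
$V=\emptyset$.

Coefficients are taken in a fixed ring. We write $C_\bullet(\Delta)$ for the
augmented simplicial chain complex, with the empty face in degree $-1$, and
$\rH_\bullet(\Delta)$ for its homology. A simplex has no homology in degrees
$\ge0$, and the void complex has none at all. The set of vertices used by a
chain $c$ is $c^{(0)}$. Finally, $\Delta$ is \Defn{$k$-Leray} if
$\rH_i(\Delta_{|W})=0$ for all $i\ge k$ and $W\subseteq V$.

\section{Resolutions, decompositions and homology}\label{sec:cycles}

Let $\ell\ge0$, and let $z$ be an $\ell$-cycle of $\Delta$. It is
\Defn{complete} if the faces occurring in it are exactly the $\ell$-dimensional
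subsets of some set of $\ell+2$ vertices. A \Defn{decomposition} of $z$ is an
expression of $z$ as a sum of complete $\ell$-cycles of $\Delta_{|z^{(0)}}$. A
\Defn{resolution} of $z$ is a chain $c$ of $\Delta_{|z^{(0)}}$ with
$\partial c=z$; this forces $c^{(0)}=z^{(0)}$. The complex is
\Defn{decomposition $\ell$-chordal}, respectively \Defn{resolution
$\ell$-chordal}, if all its $\ell$-cycles have decompositions, respectively
resolutions.

We include the proof of the following dictionary, cf.\ \cite[Facts 3.1]{ANS}.

\begin{fcts}[Chordality and homology]\label{facts}\mbox{}
\begin{compactenum}[\rm (1)]
\item Resolution $\ell$-chordality of $\Delta$ is equivalent to
$\rH_\ell(\Delta_{|W})=0$ for all $W\subseteq V$.
\item If $\Delta$ has no missing face of dimension $\ell+1$, then decomposition
and resolution $\ell$-chordality of $\Delta$ are equivalent.
\end{compactenum}
\end{fcts}

\begin{proof}
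(1) A resolution of a cycle of $\Delta_{|W}$ lies in $\Delta_{|W}$. For the
converse, take $W=z^{(0)}$.

(2) Applying $\partial$ to a resolution term by term gives a decomposition.
Conversely, let $\sigma$ be the vertex set of a complete cycle in a
decomposition of $z$. All proper subsets of $\sigma$ are faces, and $\sigma$ is
not missing, so $\sigma\in\Delta$. Hence the complete cycle bounds a chain of
the simplex $2^\sigma\subseteq\Delta_{|z^{(0)}}$. The sum of these chains
resolves $z$.
\end{proof}

\section{Links and deletions}\label{sec:links}

We need one standard consequence of the exact sequence of a pair.

\begin{lem}[Link--Deletion Lemma]\label{lem:ld}
Let $\Gamma$ be a simplicial complex, possibly void, and let $v$ be any element,
not necessarily a vertex of $\Gamma$. If
$\rH_{i}(\Gamma-v)=\rH_{i+1}(\Gamma-v)=0$, then
$\rH_i(\Lk_v\Gamma)\cong\rH_{i+1}(\Gamma)$.
\end{lem}

\begin{proof}
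The faces containing $v$ form a basis of
$C_\bullet(\Gamma)/C_\bullet(\Gamma-v)$. If $v$ is ordered last, erasing it
identifies this chain complex with $C_{\bullet-1}(\Lk_v\Gamma)$. So the sequence
\[
\rH_{i+1}(\Gamma-v)\longrightarrow\rH_{i+1}(\Gamma)\longrightarrow
\rH_{i}(\Lk_v\Gamma)\longrightarrow\rH_{i}(\Gamma-v)
\]
is exact.
\end{proof}

\section{Propagation of chordality}\label{sec:propagation}

We prove Theorem~\ref{thm:main} in the following form, whose last condition is
the one suited to induction.

\begin{thm}\label{thm:detailed}
Let $k\ge0$, and let $\Delta$ be a simplicial complex with vertex set $V$ whose
missing faces all have dimension $\le k$. Over any ring, these conditions are
equivalent:
\begin{compactenum}[\rm (1)]
\item $\rH_i(\Delta_{|W})=0$ for all $k\le i\le 2k-1$ and $W\subseteq V$.
\item $\Delta$ is $k$-Leray.
\item $\rH_i\bigl(\Lk_\tau(\Delta_{|W})\bigr)=0$ for all $i\ge k$ and
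$\tau\subseteq W\subseteq V$.
\end{compactenum}
\end{thm}

\begin{proof}
Taking $\tau=\emptyset$ gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is
clear. We prove $(1)\Rightarrow(3)$ by induction on $|V|$. If $\Delta$ is a
simplex, as it is for $V=\emptyset$, then so is every complex in (3). Assume
therefore that $\Delta$ has a missing face.

The hypotheses pass to induced subcomplexes, so (3) holds for $W\ne V$. In
particular,
\begin{equation}\label{eq:induction}
\rH_i\bigl(\Lk_\tau(\Delta-v)\bigr)=0
\qquad\text{for all } i\ge k,\ v\in V,\ \tau\subseteq V\setminus\{v\}.
\end{equation}
For these $i,v,\tau$, Lemma~\ref{lem:ld} with $\Gamma=\Lk_\tau\Delta$ and
\eqref{eq:rules} give
$\rH_i(\Lk_{\tau\cup\{v\}}\Delta)\cong\rH_{i+1}(\Lk_\tau\Delta)$. Removing the
vertices from the subscript one at a time, we obtain
\begin{equation}\label{eq:shift}
\rH_i(\Lk_\tau\Delta)\ \cong\ \rH_{i+|\tau|}(\Delta)
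\qquad\text{for all } i\ge k,\ \tau\subseteq V.
\end{equation}

So it remains to show that $\rH_j(\Delta)=0$ for $j\ge k$. For $j\le 2k-1$ this
is part of (1). For $j\ge 2k$, write a missing face as $\tau\cup\{w\}$ with
$w\notin\tau$. Then $|\tau|\le k$, so $j-|\tau|\ge k$. No face containing $\tau$
contains $w$, so $\Lk_\tau\Delta=\Lk_\tau(\Delta-w)$. By \eqref{eq:shift} and
\eqref{eq:induction},
\[
\rH_j(\Delta)\ \cong\ \rH_{j-|\tau|}\bigl(\Lk_\tau(\Delta-w)\bigr)\ =\ 0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\ell\ge k$ there is no missing face of dimension $\ell+1$. By
Facts~\ref{facts}, decomposition $\ell$-chordality therefore means that
$\rH_\ell(\Delta_{|W})=0$ for all $W\subseteq V$. The theorem is now the
implication $(1)\Rightarrow(2)$ above.
\end{proof}

The algebraic equivalences in \cite[Theorem 5.1]{ANS} follow, as they do there,
from classical results. Let $\FF$ be a field and $S=\FF[x_v:v\in V]$. The
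\Defn{Stanley--Reisner ideal} $I_\Delta\subseteq S$ is generated by the
monomials $\prod_{v\in\sigma}x_v$, where $\sigma$ is a missing face. The
\Defn{regularity} of $S/I_\Delta$ is the largest $b-a$ for which the graded
Betti number $\beta_{a,b}(S/I_\Delta)$ is nonzero.

\begin{cor}
Over $\FF$, the conditions of Theorem~\ref{thm:detailed} hold exactly when
$S/I_\Delta$ has regularity at most $k$. If $\Delta$ is not a simplex and all
its missing faces have dimension $k$, they are also equivalent to each of the
following: $I_\Delta$ has a linear resolution; the Alexander dual
$\{V\setminus\sigma:\sigma\subseteq V,\ \sigma\notin\Delta\}$ is
Cohen--Macaulay over $\FF$.
\end{cor}

\begin{proof}
The first claim follows from Hochster's formula \cite{Hochster},
\[
\beta_{a,b}(S/I_\Delta)\ =\sum_{W\subseteq V,\ |W|=b}
\dim_\FF\rH_{b-a-1}(\Delta_{|W}).
\]
A nonzero ideal generated in degree $k+1$ has a linear resolution precisely when
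its quotient has regularity at most $k$. Finally, the Eagon--Reiner theorem
\cite{ER} says that $I_\Delta$ has a linear resolution if and only if the
Alexander dual is Cohen--Macaulay over $\FF$.
\end{proof}

None of the $k$ chordality assumptions in Theorem~\ref{thm:main} can be
omitted. The example for $\ell=2k-1$ is that of \cite[Proposition 5.3]{ANS}, and
the others are variations of it.

\begin{prp}
Let $k\le\ell\le 2k-1$. Some complex without missing faces of dimension $>k$ is
decomposition $i$-chordal for all $i\ge k$ other than $\ell$, but not for
$i=\ell$.
\end{prp}

\begin{proof}
Take the join of the boundaries of a $k$-simplex and an $(\ell-k+1)$-simplex. It
is an $\ell$-sphere, and its two missing faces have dimension at most $k$. Every
proper induced subcomplex is a cone or has dimension less than $k$. Now apply
Facts~\ref{facts}.
\end{proof}

\begin{rem}
One degree of chordality does suffice if it is also imposed on links: the
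conditions of Theorem~\ref{thm:detailed} are equivalent to resolution
$k$-chordality of $\Lk_\tau\Delta$ for all faces $\tau$ with $|\tau|<k$. This
property follows from (3) and passes to induced subcomplexes. It can replace (1)
in the proof, where (1) served only to show $\rH_j(\Delta)=0$ for
$k\le j\le 2k-1$. Indeed, if $\Delta$ has a $j$-face, choose any face $\tau$
with $|\tau|=j-k$; then \eqref{eq:shift} gives
$\rH_j(\Delta)\cong\rH_k(\Lk_\tau\Delta)=0$.
\end{rem}

\end{document}
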